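\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hessian determinants depending on one variable]{Convex functions on $\R^3$ whose Hessian determinant depends on one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

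\begin{abstract}
We classify the entire convex solutions of the degenerate Monge-Amp\`ere equation $\det\Hess(u)=|x_3|^\alpha$ on $\R^3$ for every $\alpha>-1$. More generally, the right-hand side may be any doubling measure in the variable $x_3$. No growth, symmetry or regularity is assumed. The planar analogue for power weights is due to Jin and Xiong. The main step is a two-point maximum principle for the partial Legendre transform of $u$. It also gives interior regularity of strictly convex solutions without any hypothesis on their principal curvatures.
\end{abstract}

\maketitle

\section{Introduction}

Write the points of $\R^3$ as $(x,t)\in\R^2\times\R$. A nonzero Radon measure $\mu$ on $\R$ is \emph{doubling} with constant $N$ if $\mu(2I)\leq N\mu(I)$ for all bounded open intervals $I$. We prove the following Liouville theorem.

\begin{theorem}\label{thm:main}
Let $\mu$ be a doubling measure on $\R$. Let $u:\R^3\to\R$ be a convex function with
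\begin{equation}\label{eq:MA}
\det\Hess(u)=dx\otimes\mu
\end{equation}
in the sense of Alexandrov. Then there are a positive definite symmetric $2\times2$ matrix $A$, vectors $b,c\in\R^2$ and a convex function $F$ with $F''=\mu/\det A$ such that
$$u(x,t)=\tfrac12(x+tb)\cdot A(x+tb)+c\cdot x+F(t).$$
In particular, for $\alpha>-1$, every convex solution of $\det\Hess(u)=|t|^\alpha$ on $\R^3$ differs by an affine function from some
$$\frac12(x+tb)\cdot A(x+tb)+\frac{|t|^{2+\alpha}}{(1+\alpha)(2+\alpha)\det A}.$$
\end{theorem}

For $\alpha=0$ this is the three-dimensional case of the theorem of J\"orgens \cite{Jor}, Calabi \cite{Cal} and Pogorelov \cite{Pog}. Jin and Xiong \cite{JX} classified the solutions of $\det\Hess(u)=|t|^\alpha$ on $\R^2$ for all $\alpha>-1$. Their theorem follows from ours by adding $x_2^2/2$ to a planar solution. Their proof rests on the fact that the partial Legendre transform makes the planar equation linear. To our knowledge the problem has remained open in every higher dimension for every $\alpha\neq0$. The related Liouville theorems assume either a periodic right-hand side \cite{CL,LL} or a boundary condition on $\{t=0\}$. Savin \cite{Sav} treats quadratic Dirichlet data in all dimensions, and Jhaveri and Savin \cite{JS} treat a Neumann-type condition in the plane.

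The difficulty is a one-sided one. Since the right-hand side of \eqref{eq:MA} does not depend on $x$, Pogorelov's estimate bounds $D_x^2u$ from above. For $\alpha=0$ it also bounds $u_{tt}$, and the equation then bounds $D_x^2u$ from below. For a degenerate or rough weight this route is not available. We work instead with the Legendre transform $v(p,t)$ of $u$ in the variables $x$, which solves the nonlinear equation $v_{tt}+\mu\det D_p^2v=0$. The missing bound is a Lipschitz estimate for $\nabla_pv$, and we prove it by comparing two points $a,b$ at the same height $t$, in the manner of Ishii and Lions \cite{IL}. At a maximum of our comparison function, the two Hessians almost agree on the vector $a-b$. For $2\times 2$ matrices this forces the two linearized operators to almost agree, except in the direction $a-b$, where the discrepancy is harmless. The weight is never differentiated. All of this is done in Section \ref{sec:general}.

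In Section \ref{sec:special} we estimate the higher derivatives and obtain a local statement.

\begin{theorem}\label{thm:reg}
Let $\mu$ be doubling, and let $u$ be a strictly convex Alexandrov solution of \eqref{eq:MA} on a convex open subset of $\R^3$. Then $u$ is $C^1$, its $x$-derivatives of all orders exist and are continuous, and $D_x^2u$ is positive definite everywhere. If $\mu=f\,dt$ with $f\in C^\ell$, $0\leq\ell\leq\infty$, then $u\in C^{\ell+2}$.
\end{theorem}

For example, strictly convex solutions of $\det\Hess(u)=t^2$ in three variables are smooth. In the plane, Daskalopoulos and Savin \cite{DS} proved $C^{2,\delta}$ regularity for the weights $|t|^\alpha$, $\alpha>0$. The smoothness theorems of Guan \cite{Guan} and of Rios, Sawyer and Wheeden \cite{RSW1,RSW2} allow right-hand sides depending on all the variables. However, they assume a bounded Hessian with at most one degenerate eigenvalue. Theorem \ref{thm:reg} needs neither assumption.

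We do not settle the problem in dimensions $4$ and higher, and we do not know whether the doubling condition in Theorem \ref{thm:main} can be dropped. The paper ends with an example showing that the maximum principle underlying our method is lost in higher dimensions.

\section{A priori estimates and proof of Theorem \ref{thm:main}}\label{sec:general}

The symbols $\nabla$ and $D$ denote derivatives in the horizontal variables $x$ or $p$ only, while $\Hess$ is the full Hessian. Balls in $\R^2$ and $\R^3$ are written $B_r$ and $\mathbf B_r$, and $Q_r:=B_r(0)\times(-r,r)$. Iterating the doubling condition gives
\begin{equation}\label{eq:doubling}
\mu(J)\geq N^{-2}\bigl(|J|/|I|\bigr)^{\log_2N}\mu(I)\quad\text{for all intervals }J\subset I.
\end{equation}
A doubling measure therefore has full support. It has no atoms, since an atom at $t_0$ would give a uniform lower bound for the masses of the disjoint intervals $t_0+(2^{-j-1},2^{-j})$.

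\subsection{The partial Legendre transform}

Let $u$ be smooth on a convex domain, with $\Hess(u)>0$ and $\det\Hess(u)=f(t)$. The map $(x,t)\mapsto(p,t):=(\nabla u,t)$ is a diffeomorphism onto its image. Put $v(p,t):=p\cdot x-u(x,t)$ and $G:=D^2v$. Then
$$\nabla v=x,\qquad G=(D^2u)^{-1},\qquad v_{tt}=-u_{tt}+\nabla u_t\cdot(D^2u)^{-1}\nabla u_t.$$
By the Schur complement formula,
\begin{equation}\label{eq:v}
v_{tt}+f(t)\det G=0.
\end{equation}
With $\cof G=(\det G)G^{-1}$, the linearized operator and its gradient form are
$$\cL w:=w_{tt}+f\tr(\cof G\,D^2w),\qquad \Gamma(w,\tilde w):=w_t\tilde w_t+f\,\nabla w\cdot(\cof G)\nabla\tilde w.$$
We write $\Gamma(w):=\Gamma(w,w)$. The matrix $\cof G$ is divergence free, so we also have
\begin{equation}\label{eq:div}
\cL w=w_{tt}+\operatorname{div}(f\cof G\,\nabla w).
\end{equation}
Differentiating \eqref{eq:v} once and twice along a constant vector $\xi\in\R^2$ gives
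\begin{equation}\label{eq:diff}
\cL v_\xi=0,\qquad \cL v_{\xi\xi}=-2f\det(\partial_\xi G).
\end{equation}

\begin{lemma}\label{lem:sub}
Let $v$ be a smooth solution of \eqref{eq:v} with $G>0$ and $f>0$.
\begin{itemize}
\item[\textup{(1)}] For every $e\in\R^2$ we have $\cL(e\cdot G^{-1}e)\geq0$.
\item[\textup{(2)}] Let $G_0>0$ be constant and $\varphi:=\frac12|G_0^{-1/2}GG_0^{-1/2}-I|^2$, with the Frobenius norm. Then $\cL e^{2\varphi}\geq0$ wherever $G\geq\frac34G_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) At a given point put $\xi:=G^{-1}e$ and $S:=G^{-1/2}(\partial_\xi G)G^{-1/2}$. By \eqref{eq:diff} and the symmetry of $D^3v$,
$$\cL(e\cdot G^{-1}e)=2|G^{-1/2}G_t\xi|^2+2f\det G\,(\det S+|S|^2)\geq0.$$

(2) A linear change of $p$ multiplies $f$ by a constant and leaves $\cL$ unchanged. So assume that $G_0=I$, and that $G=\operatorname{diag}(\lambda_1,\lambda_2)$ at the given point. Write $(c_0,c_1,c_2,c_3):=(v_{111},v_{112},v_{122},v_{222})$. Then
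$$\varphi_1=(\lambda_1-1)c_0+(\lambda_2-1)c_2,\qquad\varphi_2=(\lambda_1-1)c_1+(\lambda_2-1)c_3.$$
Using \eqref{eq:diff} and discarding $|G_t|^2$, we find
\begin{align*}
f^{-1}\cL\varphi&\geq-2(\lambda_1-1)(c_0c_2-c_1^2)-2(\lambda_2-1)(c_1c_3-c_2^2)\\
&\qquad+\lambda_2(c_0^2+2c_1^2+c_2^2)+\lambda_1(c_1^2+2c_2^2+c_3^2)\\
&\geq-2c_2\varphi_1-2c_1\varphi_2+(2\lambda_1+5\lambda_2-4)c_2^2+(5\lambda_1+2\lambda_2-4)c_1^2.
\end{align*}
If $\lambda_1,\lambda_2\geq\frac34$, both coefficients in parentheses exceed $1$. Hence $\cL\varphi\geq-f|\nabla\varphi|^2\geq-2\Gamma(\varphi)$.
\end{proof}

\subsection{Normalized solutions and the lower bound for $G$}

\begin{definition}
Let $K\geq2$. A smooth solution $v$ of \eqref{eq:v} on $\overline{Q_1}$ is \emph{$K$-admissible} if $f$ is smooth and positive on $\R$, the measure $f\,dt$ is doubling with constant $K$, and
$$K^{-1}\leq\int_{-1}^1f\,dt\leq K,\qquad|\nabla v|\leq K,\qquad G\geq K^{-1}I.$$
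\end{definition}

We use three standard facts about convex functions vanishing on the boundary of a bounded convex domain $\Omega\subset\R^3$. Here $Mu$ is the Monge-Amp\`ere measure of $u$.
\begin{itemize}
\item Alexandrov's estimate \cite[Chapter 2]{Fig}: $|u(X)|^3\leq C(\operatorname{diam}\Omega)^2\dist(X,\partial\Omega)\,Mu(\Omega)$.
\item Existence \cite{CNS}: if $\Omega$ is smooth and uniformly convex and the right-hand side is smooth and positive on $\overline\Omega$, there is a convex solution in $C^\infty(\overline\Omega)$.
\item Stability \cite[Chapter 2]{Fig}: if the domains converge in the Hausdorff distance and the measures converge weakly with bounded mass, the solutions converge locally uniformly.
\end{itemize}

\begin{proposition}\label{prop:approx}
Let $\Omega\ni0$ be convex with $\mathbf B_1(Z)\subset\Omega\subset\mathbf B_3(Z)$ for some $Z$. Let $u\in C(\overline\Omega)$ be a convex solution of \eqref{eq:MA} with $u=0$ on $\partial\Omega$ and $\min u=u(0)=-1$, where $\mu$ is doubling with constant $N$. Define
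$$v(p,t):=\max\{p\cdot x-u(x,t):(x,t)\in\overline\Omega\}.$$
There are $\rho>0$ and $K$, depending only on $N$, with the following properties. For $(p,t)\in\overline{Q_\rho}$ the maximum is attained in $\Omega$. The function $\rho^{-2}v(\rho p,\rho t)$ is a uniform limit of $K$-admissible solutions with weights $f_j(\rho t)$, where $f_j\,dt\to\mu$ weakly.
\end{proposition}

\begin{proof}
Let $f_j$ be mollifications of $\mu$. They are smooth and positive, and doubling with constant $N$. Exhaust $\Omega$ by smooth uniformly convex domains $\Omega_j$. Let $u_j$ solve $\det\Hess(u_j)=f_j$ on $\Omega_j$ with zero boundary values, and extend it by zero. By stability and Alexandrov's estimate, $u_j\to u$ uniformly on $\overline\Omega$. For large $j$ we have $\mathbf B_{1/2}(Z)\subset\Omega_j\subset\mathbf B_6(0)$, $u_j\geq-2$ and $u_j(0)\leq-\frac34$. We now drop the index $j$. Constants depend only on $N$.

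By convexity $u$ is $8$-Lipschitz on $\mathbf B_{1/4}(Z)$, so the integral of $f$ over this ball is at most $C$. By \eqref{eq:doubling}, $\int_{-6}^6f\leq C$. Alexandrov's estimate at $0$ gives $\int_{-6}^6f\geq C^{-1}$. It also shows that $\Omega':=\{u<-\frac14\}$ has distance at least $C^{-1}$ from the boundary. Thus $u$ is $C$-Lipschitz on $\Omega'$.

Next we recall Pogorelov's argument \cite{Pog}. Let $\partial_1$ be a horizontal unit vector, put $w:=-\frac14-u$, and consider a maximum point in $\Omega'$ of $\log u_{11}+\log w+\frac12u_1^2$. Complete $\partial_1$ to a basis of $\R^3$ in which $\Hess(u)$ is diagonal at this point. Since $\partial_1f=0$, we have $\sum u_{1ii}/u_{ii}=0$ and $\sum u_{11ii}/u_{ii}=\sum u_{1ik}^2/(u_{ii}u_{kk})$. The maximum conditions give $u_{11i}/u_{11}=u_i/w$ for $i>1$, and
$$0\geq\sum_{i,k}\frac{u_{1ik}^2}{u_{11}u_{ii}u_{kk}}-\sum_i\frac{u_{11i}^2}{u_{11}^2u_{ii}}-\frac3w-\sum_i\frac{u_i^2}{w^2u_{ii}}+u_{11}\geq u_{11}-\frac3w-\frac{u_1^2}{w^2u_{11}}.$$
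So $wu_{11}\leq C$ at this point, and hence on $\Omega'$. It follows that $D^2u\leq CI$ on $\{u<-\frac12\}$.

Let $(p,t)\in\overline{Q_\rho}$ with $\rho$ small. The function $u(\cdot,t)-p\cdot x$ is at most $-\frac34+C\rho$ at $x=0$, and at least $-\frac12-6\rho$ wherever $u\geq-\frac12$. Its minimum is therefore attained in $\{u<-\frac12\}$. So the partial Legendre transform $v_j$ of $u_j$ is smooth on $\overline{Q_\rho}$, with $|\nabla v_j|\leq6$ and $D^2v_j\geq C^{-1}I$. Moreover $|v_j-v|\leq\sup|u_j-u|$, and any limit of the minimum points lies in $\Omega$. Rescaling and using \eqref{eq:doubling} completes the proof.
\end{proof}

\subsection{The upper bound for $G$}

This subsection contains the main estimate. From now on, constants in statements about $K$-admissible solutions depend only on $K$ unless we say otherwise.

We first fix a localization device. Let $k:=1+\log_2K\geq2$. Given a cylinder $P_0+Q_d\subset Q_1$ with $P_0=(p_0,t_0)$, let $\zeta''=f$ and $\zeta(t_0)=\zeta'(t_0)=0$. By \eqref{eq:doubling}, $\zeta(t_0\pm d)\geq C^{-1}d^k$. Hence there is $\Theta=Cd^{-k}\geq1$ such that
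\begin{equation}\label{eq:Psi}
\Psi:=\Theta\bigl(|p-p_0|^2+\zeta(t)\bigr)
\end{equation}
is at least $2K$ on the boundary of the cylinder. Note that $\Psi\geq0$, $\Psi(P_0)=0$ and $\cL\Psi=\Theta f(1+2\tr G)$.

\begin{proposition}\label{prop:upper}
If $v$ is $K$-admissible, then $G\leq CI$ on $Q_{1/2}$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the largest eigenvalue of $G$, and let $\beta:=\min\{1-|p|,1-|t|\}$. Let $P_0=(p_0,t_0)$ maximize $\beta^k\lambda$. Put $M:=\lambda(P_0)$ and $d:=\frac12(1-2^{-1/k})\beta(P_0)$. Then
$$G\leq2MI\quad\text{on }P_0+Q_{2d}.$$
Take $\Psi$ and $\Theta$ from \eqref{eq:Psi} for $P_0+Q_d$. It suffices to prove that $M\leq C_1\Theta$ for some $C_1=C_1(K)$. Suppose that $M>C_1\Theta$, with $C_1$ large.

\medskip\noindent{\bf Step 1: The comparison function.} Put $\tau_0:=6K$. We may assume that $\tau_0/M<d$. For $0\leq r\leq\tau_0/M$ write $\tau:=Mr$ and define
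$$\omega(r):=\frac\tau2-\frac{\tau^{3/2}}{6\sqrt{\tau_0}}.$$
Then $\omega(\tau_0/M)=2K$ and
\begin{equation}\label{eq:omega}
\frac M4\leq\omega'\leq\frac M2,\qquad-\omega''=\frac{M^2}{8\sqrt{\tau\tau_0}}.
\end{equation}
For $(a,t)\in P_0+\overline{Q_d}$ and $|a-b|\leq\tau_0/M$, put
$$y:=\nabla v(a,t)-\nabla v(b,t),\qquad z:=a-b,\qquad r:=|z|,$$
$$\Phi(a,b,t):=\frac{y\cdot z}{|z|}-\omega(|z|)-\Psi(a,t).$$
We have $|y|\leq\min\{2Mr,2K\}$. So $\Phi$ extends continuously to $r=0$, and $\Phi\leq0$ there and on the boundary of its domain. If $\Phi\leq0$ everywhere, then taking $(a,t)=P_0$ and $b\to a$ gives $\lambda(P_0)\leq M/2$, which is false. Hence $\Phi$ has a positive interior maximum with $r>0$. We compute at this point.

\medskip\noindent{\bf Step 2: First derivatives.} Let $e:=z/r$, and let $n$ be a unit vector orthogonal to $e$. In this proof, subscripts $e,n$ denote components and subscripts $a,b$ denote values at $(a,t),(b,t)$. Differentiating $\Phi$ in $b$ and in $a$ gives
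\begin{equation}\label{eq:first}
G_be=\omega'e-\frac{y_n}rn,\qquad G_ae=G_be+\chi,\qquad\chi:=\nabla\Psi(a,t).
\end{equation}
Since $\Phi>0$, we have $\Psi(a,t)\leq|y|\leq2\tau$. Therefore
\begin{equation}\label{eq:chi}
|\chi|^2\leq4\Theta\Psi(a,t)\leq8\Theta\tau.
\end{equation}
In particular $|\chi|\leq M/8$ if $C_1$ is large.

At each of the two points write $Ge=ge+sn$, and define
$$\kappa:=\frac{\det G}g,\qquad\sigma:=\frac{-se+gn}{\sqrt g}.$$
Then $\kappa$ is at least the smallest eigenvalue of $G$, so $\kappa\geq K^{-1}$. Because $G$ is a $2\times2$ matrix,
\begin{equation}\label{eq:split}
\cof G=\kappa\,e\otimes e+\sigma\otimes\sigma,\qquad G\sigma=\kappa\sqrt g\,n.
\end{equation}
The point of this decomposition is that $\sigma$ depends only on $Ge$. By \eqref{eq:omega} and \eqref{eq:first}, both pairs $(g,s)$ lie in the rectangle $[M/8,M]\times[-2M,2M]$. On this rectangle the map $(g,s)\mapsto\sigma$ has Lipschitz constant at most $C/\sqrt M$. Thus the vectors $\dot z:=\sigma_a-\sigma_b$ and $\dot y:=G_a\sigma_a-G_b\sigma_b$ satisfy
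\begin{equation}\label{eq:dots}
|\dot z|\leq\frac{C|\chi|}{\sqrt M},\qquad|\dot y|\leq(\kappa_a+\kappa_b)\sqrt M.
\end{equation}

\medskip\noindent{\bf Step 3: Second derivatives.} The Hessian of $(y,z)\mapsto y\cdot z/|z|-\omega(|z|)$ is the quadratic form
$$\mathcal H(Y,W)=\frac{2Y_nW_n}r-\frac{y_e+r\omega'}{r^2}W_n^2-\frac{2y_n}{r^2}W_eW_n-\omega''W_e^2.$$
The second derivative of $\Phi$ when $(a,b)$ moves in a direction $(\xi,\eta)$ is therefore
$$e\cdot\bigl(\nabla v_{\xi\xi}(a,t)-\nabla v_{\eta\eta}(b,t)\bigr)+\mathcal H(G_a\xi-G_b\eta,\,\xi-\eta)-\Psi_{\xi\xi}(a,t)\leq0.$$
Sum this inequality over the three directions
$$(\sqrt{\kappa_a}\,e,0),\qquad(0,\sqrt{\kappa_b}\,e),\qquad(\sigma_a,\sigma_b),$$
multiply by $f(t)$, and add $\Phi_{tt}=e\cdot y_{tt}-\Psi_{tt}\leq0$. By \eqref{eq:split}, the third derivatives of $v$ add up to $e\cdot(\cL\nabla v(a,t)-\cL\nabla v(b,t))$. This vanishes by \eqref{eq:diff}. The derivatives of $\Psi$ add up to $\cL\Psi(a,t)\leq9\Theta Mf$. For the first two directions $W_n=0$. After division by $f$ we are left with
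$$-\omega''(\kappa_a+\kappa_b)+\mathcal H(\dot y,\dot z)\leq9\Theta M.$$
From $|y|\leq2Mr$, \eqref{eq:omega}, \eqref{eq:dots} and \eqref{eq:chi},
$$\mathcal H(\dot y,\dot z)\geq-C(\kappa_a+\kappa_b)\frac{|\chi|}r-C\frac{|\chi|^2}r\geq-C(\kappa_a+\kappa_b)\frac{M\sqrt\Theta}{\sqrt\tau}-C\Theta M.$$
Consequently
$$\frac{\kappa_a+\kappa_b}{\sqrt\tau}\left(\frac{M^2}{8\sqrt{\tau_0}}-CM\sqrt\Theta\right)\leq C\Theta M,$$
where $C$ does not depend on $C_1$. For large $C_1$ the left-hand side is at least $M^2/(8K\tau_0)$. This contradicts $M>C_1\Theta$.
\end{proof}

\subsection{A modulus of continuity for $G$}

Although $G$ is now bounded on both sides, $\cL$ still degenerates with $f$. We need a growth lemma that is uniform over all doubling weights. It comes from the Alexandrov-Bakelman-Pucci principle and Moser's logarithmic estimate \cite{Mos}. Put $d\nu:=f\,dp\,dt$.

\begin{lemma}\label{lem:growth}
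Let $v$ be a smooth solution of \eqref{eq:v} on $Q_1$ with $K^{-1}I\leq G\leq KI$. Assume that $f$ is smooth, positive and doubling with constant $K$, and that $\int_{-1}^1f=1$.
\begin{itemize}
\item[\textup{(1)}] If $w$ is smooth with $w\leq1$ and $\cL w\geq0$ on $\overline{Q_{1/2}}$, then on this set
$$w(p,t)\leq C\bigl(|p|^2+|t|+\nu(Q_{1/2}\cap\{w>0\})^{1/3}\bigr).$$
\item[\textup{(2)}] There is $\theta=\theta(K)\in(0,\frac12)$, and for each $\epsilon>0$ there is $\delta=\delta(\epsilon,K)>0$, with the following property. If $\psi\geq0$ is smooth, $\cL\psi\leq0$ on $Q_1$ and $\inf_{Q_\theta}\psi\leq\delta$, then $\nu(Q_{1/2}\cap\{\psi>1\})\leq\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $\Psi$ from \eqref{eq:Psi} for $Q_{1/2}$, so that $\Psi\leq C(|p|^2+|t|)$. The function $U:=w-\Psi$ is negative on the boundary and satisfies $\cL U\geq-Cf$. The coefficient matrix of $\cL$ has determinant at least $K^{-2}f^2$. By the arithmetic-geometric mean inequality, $|\det\Hess(U)|\leq Cf$ wherever $\Hess(U)\leq0$. The Alexandrov-Bakelman-Pucci inequality \cite[Lemma 9.2]{GT}, applied on $\{U>0\}$, gives
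$$(\sup U_+)^3\leq C\int_{\{U>0,\ \Hess(U)\leq0\}}|\det\Hess(U)|\,dp\,dt\leq C\nu(Q_{1/2}\cap\{w>0\}).$$

(2) The function $w:=-\log(\psi+\delta)$ satisfies $\cL w\geq\Gamma(w)$. Let $\eta\in C_c^\infty(Q_1)$ equal $1$ on $Q_{1/2}$. Multiplying by $\eta^2$ and using \eqref{eq:div}, we get
$$\int\eta^2\Gamma(w)\,dp\,dt\leq4\int\Gamma(\eta)\,dp\,dt\leq C.$$
For two points of $Q_{1/2}$,
$$|w(p,t)-w(p',t')|^2\leq2\int_{-1/2}^{1/2}w_t(p,s)^2\,ds+2|w(p,t')-w(p',t')|^2.$$
By the Poincar\'e inequality on $B_{1/2}$, the integral of the left-hand side against $\nu\otimes\nu$ is at most $C$.

Suppose that $\nu(Q_{1/2}\cap\{\psi>1\})>\epsilon$. Since $w<0$ on this set, $\int_{Q_{1/2}}w_+^2\,d\nu\leq C/\epsilon$. Put $m:=\log(1/\delta)$, so that $w\leq m$. Part (1) and Chebyshev's inequality give
$$2w/m-1\leq C\bigl(\theta+(\epsilon m^2)^{-1/3}\bigr)\quad\text{on }Q_\theta.$$
Choose first $\theta$ and then $\delta<\frac1{16}$ so that the right-hand side is at most $\frac12$. Then $\psi\geq\delta^{3/4}-\delta>\delta$ on $Q_\theta$, contrary to the hypothesis.
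\end{proof}

The next proof uses finitely many second derivatives as subsolutions, as in the Evans-Krylov theorem \cite[Section 17.4]{GT}. The entries of $G$ satisfy no algebraic relation, and Lemma \ref{lem:sub}(2) takes the place of one.

\begin{proposition}\label{prop:cont}
For every $\epsilon>0$ there is $r=r(\epsilon,K)>0$ such that every $K$-admissible solution satisfies $|G-G(0)|\leq\epsilon$ on $Q_r$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:upper} we may enlarge $K$ so that $G\leq KI$ on $Q_{1/2}$. For $0<s\leq s_0:=1/(4K)$ put
$$R(s):=\Bigl(s\int_{-s}^sf\Bigr)^{1/2},\qquad Z_s:=B_{R(s)}\times(-s,s)\subset Q_{1/2}.$$
The function $R(s)^{-2}v(R(s)p,st)$ on $Q_1$ has the same horizontal Hessian as $v$ on $Z_s$. Its weight is $s^2R(s)^{-2}f(st)$, so it satisfies the hypotheses of Lemma \ref{lem:growth}. For $0<q<1$ we have $R(q^2s)\leq qR(s)$, so $Z_{q^2s}$ corresponds to a subset of $Q_q$.

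Let $\epsilon$ be small, and let $e_1,\dots,e_J$ be an $\epsilon$-net of the unit circle. Put $a_j:=e_j\cdot G^{-1}e_j$ and $m_j(s):=\sup_{Z_s}a_j$. Take $\theta$ and $\delta=\delta(\epsilon/J,K)$ from Lemma \ref{lem:growth}. Each $m_j$ is monotone with values in $[0,K]$. Hence some $s=\theta^{2i}s_0$ with $0\leq i\leq JK/(\delta\epsilon)$ satisfies
$$m_j(s)-m_j(\theta^2s)\leq\delta\epsilon\quad\text{for all }j.$$
Rescale $Z_s$ to $Q_1$. By Lemma \ref{lem:sub}(1) we can apply Lemma \ref{lem:growth}(2) to each $(m_j(s)-a_j)/\epsilon$. We obtain $E\subset Q_{1/2}$ with $\nu(E)\leq\epsilon$ such that $a_j\geq m_j(s)-\epsilon$ on $Q_{1/2}\setminus E$ for all $j$. This set is nonempty by \eqref{eq:doubling}. Let $G_0$ be the value of $G$ at one of its points. Then
$$G^{-1}\leq G_0^{-1}+C\epsilon I\ \text{ on }Q_1,\qquad|G-G_0|\leq C\epsilon\ \text{ on }Q_{1/2}\setminus E.$$
The first inequality gives $G\geq\frac34G_0$. So the function $e^{2\varphi}$ of Lemma \ref{lem:sub}(2) is a subsolution on $Q_1$. It is bounded by some $C'$, and by $1+C\epsilon$ on $Q_{1/2}\setminus E$. Lemma \ref{lem:growth}(1), applied to $(e^{2\varphi}-1-C\epsilon)/C'$, gives $\varphi\leq C\epsilon^{1/3}$ on $Q_\epsilon$.

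In the original variables, $|G-G_0|\leq C\epsilon^{1/6}$ on $Z_{\epsilon^2s}$. By \eqref{eq:doubling} this set contains a cylinder $Q_r$ with $r=r(\epsilon,K)$. Since $C$ is independent of $\epsilon$, the proposition follows.
\end{proof}

\subsection{Entire solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subgradient image of $u$ has positive measure, so the domain of the full Legendre transform of $u$ has an interior point. After subtracting the corresponding linear function, $u$ tends to infinity at infinity. After a translation and the addition of a constant, $\min u=u(0)=0$. None of this changes the form of the conclusion. Define
$$v(p,t):=\sup_{x\in\R^2}\bigl(p\cdot x-u(x,t)\bigr).$$

For $H\geq1$ the set $S_H:=\{u<H\}$ is bounded. By John's lemma there is a linear map $T$ with $\mathbf B_1(Z)\subset T(S_H)\subset\mathbf B_3(Z)$ for some $Z$. Composing with an orthogonal map, we may assume that
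$$T(x,t)=(Lx+tb_H,st),\qquad L=L_H,\quad s=s_H>0.$$
The function $\tilde u:=H^{-1}u\circ T^{-1}-1$ solves \eqref{eq:MA} with a multiple of a dilate of $\mu$, which has the same doubling constant. Proposition \ref{prop:approx} applies to $\tilde u$ on $T(S_H)$. The maximum in that proposition is attained in the interior, so by convexity it is the supremum over $\R^2$. It equals
$$\tilde v(p,t)=H^{-1}v(HL^\top p,t/s)+(t/s)\,p\cdot b_H+1.$$
Thus $D^2\tilde v=HL(D^2v)L^\top$.

Propositions \ref{prop:upper} and \ref{prop:cont} pass to uniform limits, as inequalities for the distributional Hessian on every horizontal slice. Put
$$U_H(r):=(HL^\top B_r)\times(-r/s,r/s).$$
Then $v$ is finite on $U_H(\rho/2)$, and
\begin{equation}\label{eq:twosided}
C^{-1}I\leq HL(D^2v)L^\top\leq CI\quad\text{on }U_H(\rho/2).
\end{equation}
Also, for each $\epsilon>0$ there is $r_\epsilon>0$ such that $HL(D^2v)L^\top$ is within $\epsilon$ of a constant matrix on $U_H(r_\epsilon)$. The numbers $\rho$, $C$ and $r_\epsilon$ do not depend on $H$.

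Compare \eqref{eq:twosided} with its instance $H=1$ near the origin. This shows that the singular values of $\sqrt HL$ are bounded above and below independently of $H$. Moreover $s\to0$ as $H\to\infty$, because the sets $S_H$ exhaust $\R^3$ while $T(S_H)\subset\mathbf B_6(0)$. So any given compact set lies in $U_H(r_\epsilon)$ for large $H$, and $D^2v$ is within $C\epsilon$ of a constant matrix there. Hence $v$ is finite everywhere and $D^2v$ is a constant positive definite matrix $A^{-1}$. That is,
$$v(p,t)=\tfrac12p\cdot A^{-1}p-\gamma(t)\cdot p-F(t)$$
for some functions $\gamma$ and $F$.

Since $u$ is convex, $-v(p,\cdot)$ is convex for every $p\in\R^2$. Taking $p=0$ shows that $F$ is convex. Letting $|p|\to\infty$ in each direction shows that $\gamma$ is affine. Transforming back,
$$u(x,t)=\tfrac12(x+\gamma(t))\cdot A(x+\gamma(t))+F(t).$$
The Monge-Amp\`ere measure of this function is $\det A\,dx\otimes F''$. Expanding the constant term of $\gamma$ gives the stated formula.
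\end{proof}

\section{Consequences and examples}\label{sec:special}

\subsection{Higher derivatives and interior regularity}

\begin{lemma}\label{lem:KO}
Let $v$ be $K$-admissible and $0<r'<r\leq\frac12$. Let $w\geq0$ be smooth on $\overline{Q_r}$ with $\cL w\geq f(\Lambda^{-1}w^2-\Lambda)$. Then $w\leq C(K,\Lambda,r,r')$ on $Q_{r'}$.
\end{lemma}

\begin{proof}
Let $P_0$ maximize $\beta^kw$, where $\beta:=\min\{r-|p|,r-|t|\}$. We may assume that $M:=w(P_0)>0$. With $d:=(1-2^{-1/k})\beta(P_0)$ we have $w\leq2M$ on $P_0+Q_d$. Take $\Psi$ from \eqref{eq:Psi}. Then $w-M\Psi$ has an interior maximum in this cylinder, at which $w\geq M$. At that point $\cL w\leq M\cL\Psi$. By Proposition \ref{prop:upper}, $\Lambda^{-1}M^2-\Lambda\leq CMd^{-k}$. This bounds $d^kM$, and hence $\beta^kw$.
\end{proof}

\begin{proposition}\label{prop:higher}
There is $r=r(K)>0$ such that every $K$-admissible solution satisfies $|D^\ell v|\leq C(\ell,K)$ on $Q_r$ for all $\ell\geq2$.
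\end{proposition}

\begin{proof}
We use Bernstein's method with the product test function of Shi \cite{Shi}. Put $T_2:=G-G(0)$ and $T_\ell:=D^\ell v$ for $\ell\geq3$. By Proposition \ref{prop:cont}, $|T_2|\leq\epsilon$ on some $Q_{2r}\subset Q_{1/2}$, where $\epsilon=\epsilon(K)$ is chosen below. The determinant in \eqref{eq:v} is quadratic, so
\begin{equation}\label{eq:LT}
|\cL T_\ell|\leq C_\ell f\sum_{\substack{i+j=\ell+4\\ i,j\geq3}}|T_i||T_j|\qquad(\ell\geq2).
\end{equation}
Let $\Gamma_\ell$ be the sum of $\Gamma$ over the components of $T_\ell$. Then $\Gamma_\ell\geq K^{-1}f|T_{\ell+1}|^2$ and $\cL|T_\ell|^2=2\Gamma_\ell+2T_\ell\cdot\cL T_\ell$.

Let $\ell\geq3$, and suppose that $T_2,\dots,T_{\ell-1}$ have been bounded on a cylinder strictly larger than $Q_r$. Let $B>0$ be the bound for $|T_{\ell-1}|$, with $B=\epsilon$ if $\ell=3$. Put
$$w:=(16B^2+|T_{\ell-1}|^2)|T_\ell|^2.$$
By the Cauchy-Schwarz inequality,
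$$2\Gamma(|T_{\ell-1}|^2,|T_\ell|^2)\geq-|T_\ell|^2\Gamma_{\ell-1}-16B^2\Gamma_\ell.$$

For $\ell=3$, \eqref{eq:LT} gives
$$\cL|T_3|^2\geq\Gamma_3-Cf|T_3|^4,\qquad\cL|T_2|^2\geq2\Gamma_2-C\epsilon f|T_3|^2.$$
Hence $\cL w\geq(K^{-1}-C\epsilon)f|T_3|^4$. We fix $\epsilon$ so that the coefficient is positive.

For $\ell\geq4$, \eqref{eq:LT} gives
$$\cL|T_\ell|^2\geq\Gamma_\ell-Cf(1+|T_\ell|^3),\qquad\cL|T_{\ell-1}|^2\geq2\Gamma_{\ell-1}-Cf(1+|T_\ell|),$$
with $C=C(\ell,K)$. Hence $\cL w\geq K^{-1}f|T_\ell|^4-Cf(1+|T_\ell|^3)$.

In both cases Lemma \ref{lem:KO} bounds $T_\ell$ on a slightly smaller cylinder, which can be kept strictly larger than $Q_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Move a given point to the origin and subtract a supporting affine function. By strict convexity, a small sublevel set is compactly contained in the domain. Normalize it as in the proof of Theorem \ref{thm:main}. By Propositions \ref{prop:approx} and \ref{prop:higher}, on some cylinder $Q_r$ the transform $v$ is a uniform limit of smooth solutions $v_j$ with $D^2v_j\geq K^{-1}I$ and with uniform bounds on all $p$-derivatives. For every $i\geq0$,
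$$\partial_t^2D^iv_j=-f_j\,D^i(\det D^2v_j).$$
The right-hand side is bounded in $L^1(-r,r)$, uniformly in $p$ and $j$. So the functions $D^iv_j$ are uniformly Lipschitz in $(p,t)$, and they converge uniformly to $D^iv$. In the limit, for every $p$,
\begin{equation}\label{eq:limit}
\partial_t^2D^iv=-D^i(\det D^2v)\,\mu.
\end{equation}
Since $\mu$ has no atoms, every $D^iv$ is $C^1$. If $\mu=f\,dt$ with $f\in C^\ell$, then \eqref{eq:limit} and induction on the number of $t$-derivatives show that every $D^iv$ is $C^{\ell+2}$.

We have $\nabla v(0)=0$ and $D^2v>0$. Thus $(p,t)\mapsto(\nabla v,t)$ is a local diffeomorphism fixing the origin, and its inverse has the same regularity. The identities $u(\nabla v,t)=p\cdot\nabla v-v$ and $D^2u=(D^2v)^{-1}$ give all the assertions.
\end{proof}

\subsection{Half-spaces and higher dimensions}

The first example, which is well known, shows that Theorem \ref{thm:main} needs both sides of the plane $\{t=0\}$.

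\begin{example}
Let $S\neq0$ be positive semidefinite, let $f\geq 0$, and let $F''=f\det(I+tS)$. Then $v=\frac12p\cdot(I+tS)p-F(t)$ solves \eqref{eq:v} for $t\geq0$. It is the transform of
$$u(x,t)=\tfrac12x\cdot(I+tS)^{-1}x+F(t).$$
This is a convex solution of $\det\Hess(u)=f(t)$ on a half-space, and $D^2u$ is not constant.
\end{example}

Equation \eqref{eq:v} holds equally for $p\in\R^m$, and Proposition \ref{prop:approx} has an analogue for every $m$. The next statement shows what goes wrong with the upper bound for $G$.

\begin{proposition}
Consider smooth solutions of \eqref{eq:v} on open subsets of $\R^m\times\R$, with $G>0$ and $f>0$. If $m=2$, the largest eigenvalue $\lambda$ of $G$ has no strict local maximum. If $m\geq3$, it can have one, even for $f=1$.
\end{proposition}

\begin{proof}
At a strict local maximum of $\lambda$, choose $\partial_1$ to be a corresponding unit eigenvector. Then $v_{11}$ also has a strict local maximum. For $m=2$, \eqref{eq:diff} reads
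$$\cL v_{11}+2f\,(v_{122}\,\partial_1v_{11}-v_{112}\,\partial_2v_{11})=0,$$
and the maximum principle excludes this.

For $m\geq3$ write $p=(p_1,p')$. The Cauchy-Kovalevskaya theorem gives an analytic solution with $f=1$ near the origin, even in $t$, such that
$$v(p,0)=\tfrac{11}2p_1^2+\tfrac12(1+p_1)|p'|^2-\tfrac1{10}p_1^2|p|^2.$$
The eigenvalue $\lambda(0)=11$ is simple. Second-order perturbation of this eigenvalue gives
$$\lambda(p,0)=11-\tfrac65p_1^2-\tfrac1{10}|p'|^2+O(|p|^3).$$
On the $p_1$-axis, $\det G=(11-\frac65p_1^2)(1+p_1-\frac15p_1^2)^{m-1}$. Hence
$$\lambda_{tt}(0)=-\partial_1^2\det G\,(0)=\tfrac{12}5-11(m-1)\bigl(m-\tfrac{12}5\bigr)<0.$$
Since $\lambda$ is even in $t$, the origin is a nondegenerate maximum.
\end{proof}

This example is an obstruction to the method only. It does not decide whether Theorem \ref{thm:main} holds on $\R^{m+1}$ for $m\geq3$.

\end{document}
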